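# Direct-sum decompositions over the cube: sharp growth rates and a conjecture of Baeth and Geroldinger

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeth and Geroldinger studied monoids of modules whose classes containing prime divisors are the vertices of the unit cube in $\mathbb Z^r$ and their negatives. They showed that the set of minimal distances contains $[1,2r-3]$. We replace $2r-3$ by $(\sqrt r/2)^re^{-o(r)}$ and prove that this is optimal up to the factor $e^{o(r)}$. The upper bound comes from a general theorem: the Davenport constant of a set of integer vectors exceeds the largest length of a circuit by at most a polynomial factor. This also closes the exponential gap in the bounds of Kuhlmann, Oertel and Wengiel for cubes. Finally we prove, in every rank $r\ge3$, the conjecture of Baeth and Geroldinger that these monoids never have the system of sets of lengths of a finite cyclic group.

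## 1. Introduction

We use the notation of [BG] and [GH]. Intervals $[a,b]$ consist of integers. An *atom* over a subset $X$ of an abelian group is a minimal zero-sum sequence over $X$, and the Davenport constant $\mathsf D(X)$ is the largest length of an atom.

For a monoid $H$ we write $\mathsf L(a)$ for the set of factorization lengths of $a\in H$, $\mathcal L(H)$ for the system of these sets, and $\Delta(H)$ for the set of their successive differences. The set $\Delta^*(H)$ of *minimal distances* consists of the numbers $\min\Delta(S)$, where $S$ is a divisor-closed submonoid with $\Delta(S)\neq\emptyset$. Further, $\mathsf c(H)$ is the catenary degree, $\omega(H)$ is the $\omega$-invariant, and $\rho_k(H)$ is the largest factorization length of a product of $k$ atoms. For the monoid of zero-sum sequences over $X$ we write $\mathcal L(X)$, $\Delta^*(X)$, and so on.

Put
$$G_r=\big(\{0,1\}^r\cup\{0,-1\}^r\big)\setminus\{0\},\qquad h(r)=(\sqrt r/2)^r .$$
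Throughout, $r\ge3$ and $H_r$ is a Krull monoid with class group $\mathbb Z^r$ whose set of nonzero classes containing prime divisors is $G_r$. Such monoids occur as monoids of torsion-free modules over one-dimensional local rings [BG, Example 4.21].

### Known results

Baeth and Geroldinger [BG, Theorem 6.7] state that
$$[1,2r-3]\subset\Delta^*(H_r)\subset\Delta(H_r)\subset[1,\mathsf c(H_r)-2],\tag{1}$$
$$\mathsf c(H_r)\le\omega(H_r)=\rho_2(H_r)=\mathsf D(G_r),\qquad \mathsf D(G_r)\ge \mathsf F_{r+2},\tag{2}$$
where $\mathsf F_j$ is the $j$th Fibonacci number. They conjectured that $\mathcal L(H_r)\ne\mathcal L(C_n)$ for the cyclic groups $C_n$ [BG, Remark 6.11]. I know of no later improvement of the interval in (1), and of no proof of the conjecture.

More is known about the Davenport constant. The Fibonacci bound and the bound $\mathsf D(G_r)\le(r+2)^{(r+2)/2}$ are proved in [BGGS]. Plagne and Tringali [PT] studied the cubes $Q_d(R)=[-R,R]^d$. The best bounds in high dimension are due to Kuhlmann, Oertel and Wengiel [KOW]. For $S_d=\{\pm1\}^d$ and polynomially bounded $R\in\mathbb N$, they are
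$$e^{-o(d)}\le\frac{\mathsf D(S_d)}{h(d)}\le 2^{d/2}d^{O(1)},\qquad e^{-o(d)}\le\frac{\mathsf D(Q_d(R))}{R^dd^{d/2}}\le(2R+1)^{d/2}d^{O(1)}.\tag{3}$$
When $d$ is a power of two, the lower bound for $S_d$ goes back to Alon and Vũ [AV]. The injective linear map $x\mapsto((x_1+x_i)/2)_i$ sends $S_r$ into $G_r$. So the bound $\mathsf D(G_r)\ge h(r)e^{-o(r)}$ is also known. For all three sets, the known upper and lower bounds differ by an exponential factor.

### New results

Let $\mathsf N(H_r)$ be the largest integer $N$ with $[1,N]\subset\Delta^*(H_r)$.

**Theorem A.** *There is an absolute constant $c_0$ such that, for every prime $q$ with $q+c_0\log q\le r$,*
$$[1,h(q)-2]\subset\Delta^*(H_r)\quad\text{and}\quad \{2,\ell\}\in\mathcal L(H_r)\ \text{ for all }\ell\in[3,h(q)].$$
*Each of $\mathsf N(H_r)$, $\max\Delta^*(H_r)$, $\max\Delta(H_r)$, $\mathsf c(H_r)$ and $\omega(H_r)=\mathsf D(G_r)$ lies between*
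$$h(r)\exp\big(-O(r^{0.525}\log r)\big)\qquad\text{and}\qquad O(r^6\log^4r)\,h(r).$$
*For infinitely many $r$, the lower bound improves to $h(r)\exp(-O(\log^2r))$.*

An atom $g_1^{u_1}\cdots g_s^{u_s}$ over $\mathbb Z^d$, with distinct $g_i$ and all $u_i\ge1$, is a *circuit* if the lattice of integer relations among the $g_i$ has rank one. That lattice is then $\mathbb Zu$. Let $\gamma(X)$ be the largest length of a circuit over $X$, or $0$ if there is none. The classical comparison is $\mathsf D(X)\le|X|\gamma(X)$. For cubes, [KOW] reduce the factor to roughly $|X|^{1/2}$. We make it polynomial in the dimension.

**Theorem B.** *For all $d,R\in\mathbb N$ and all $X\subset[-R,R]^d$,*
$$\gamma(X)\le\mathsf D(X)\le O\big(d^5\log^4(2dR)\big)\,\gamma(X),$$
*with an absolute implied constant.*

**Corollary C.** *The lower bounds in (3) are sharp: $\mathsf D(S_d)=h(d)e^{o(d)}$, and $\mathsf D(Q_d(R))=R^dd^{d/2}e^{o(d)}$ for polynomially bounded $R$. Moreover, $\mathsf D(\{-1,0,1\}^q)=q^{q/2+O(1)}$ for primes $q$.*

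**Theorem D.**

1. *$\mathcal L(H_r)\ne\mathcal L(C_n)$ for all $r\ge3$ and all $n\ge1$.*
2. *If $G$ is an abelian group with $\mathcal L(G)\subset\mathcal L(H_r)$, then $G$ is finite and $\mathsf D(G)\le e^{O(r)}$. For all sufficiently large $r$, no abelian group $G$ satisfies $\mathcal L(G)=\mathcal L(H_r)$.*

Part 1 is the conjecture of [BG]. It removes the need for absolutely irreducible elements in the characterization result [BG, Corollary 6.10(5)].

## 2. Circuits

Let $X_r$ be the set of classes of $H_r$ containing prime divisors, so $G_r\subset X_r\subset G_r\cup\{0\}$. By [BG, Lemma 3.4], $\mathcal L(H_r)=\mathcal L(X_r)$ and $\Delta^*(H_r)=\Delta^*(X_r)$. We call an atom $g(-g)$ a *pair*. The following three lemmas are standard.

**Lemma 2.1.** *Let $X=-X\subset\mathbb Z^d$, and let $U$ be a circuit over $X$ of length $\ell\ge3$. Then $\ell-2\in\Delta^*(X)$, and for all $k\ge1$,*
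$$\mathsf L(U^k(-U)^k)=\{2k+(\ell-2)j: j\in[0,k]\}.$$

*Proof.* The support of $U$ contains no two opposite elements. Put $Y=\operatorname{supp}U\cup-\operatorname{supp}U$. Removing pairs from a zero-sum sequence over $Y$ leaves a power of $U$ or of $-U$. So the atoms over $Y$ are $U$, $-U$ and the pairs.

A factorization of $B$ with $a$ factors $U$ and $b$ factors $-U$ has length $|B|/2-(\ell-2)(a+b)/2$. Since $B$ determines $a-b$, all lengths of $B$ are congruent modulo $\ell-2$. For $B=U^k(-U)^k$ the possible values are $a=b\in[0,k]$. This gives the formula and $\min\Delta(Y)=\ell-2$. The zero-sum sequences over $Y$ form a divisor-closed submonoid. ∎

**Lemma 2.2.** *Suppose the kernel of an integer matrix with columns $b_i$ is spanned by a primitive integer vector $u$ with $\|u\|_1\ge2$. Then the vectors $g_i=\operatorname{sgn}(u_i)b_i$ with $u_i\ne0$ are distinct and nonzero, and $\prod g_i^{|u_i|}$ is a circuit of length $\|u\|_1$.*

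*Proof.* The integer relations among the $g_i$ are the integer multiples of $(|u_i|)_i$. Neither $g_i=0$ nor $g_i-g_j=0$ is such a relation. ∎

**Lemma 2.3** (cf. [BGGS])**.** *$\gamma(G_r)\le2^{-r}(r+2)^{(r+2)/2}=O(r)\,h(r)$.*

*Proof.* Take a circuit with $s\le r+1$ distinct terms. Form the matrix with these columns, keep $s-1$ independent rows, and change column signs to get a $0/1$ matrix. By Cramer's rule, the length of the circuit is at most the sum of the absolute values of the maximal minors.

This sum is the determinant obtained by appending a suitable $\pm1$ row, so it is a difference of two $0/1$ determinants of order at most $r+1$. Hadamard's bound for each of these is $2^{-r-1}(r+2)^{(r+2)/2}$. ∎

## 3. Proof of Theorem B

A long atom is a fractional combination of circuits, each of which may use one position many times. We split circuits into binary layers and replace the $2^t$ copies of layer $t$ by $2^t$ disjoint sets with equal sums. The search for many disjoint sets with equal sums is in the spirit of the sunflower argument of Erdős and Sárközy [ES].

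Let $x_1\cdots x_\ell$ be an atom over $X$, with its terms indexed by position. Put $s=d+1$ and $\gamma=\gamma(X)$.

**A random circuit.** The cone $\{z\in\mathbb R_{\ge0}^\ell:\sum z_ix_i=0\}$ is generated by the primitive integer vectors $z$ on its extreme rays. For such a $z$, the relations among the $x_i$ with $z_i>0$ form a line. Hence these $x_i$ are distinct and $\prod x_i^{z_i}$ is a circuit. In particular $|\operatorname{supp}z|\le s$ and $1\le\|z\|_1\le\gamma$.

Write $(1,\dots,1)=\sum_z\lambda_zz$ with $\lambda_z\ge0$, and put $\lambda=\sum_z\lambda_z$. Then $\lambda\ge\ell/\gamma$. Let $Z$ be the random vector equal to $z$ with probability $\lambda_z/\lambda$. For every position $i$,
$$\mathbb E\,Z_i=1/\lambda\le\varepsilon:=\gamma/\ell .$$

Let $T=\lfloor\log_2\gamma\rfloor+1$, and expand in binary:
$$Z=\sum_{t=0}^{T-1}2^t\,\mathbf 1_{I_t(Z)},\qquad I_t(Z)\subset[1,\ell].$$
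Then
$$|I_t(Z)|\le s,\qquad \mathbb P\big(i\in I_t(Z)\big)\le2^{-t}\varepsilon.\tag{4}$$
Put $\hat x_i=(x_i,1)\in\mathbb Z^s$, and define the *profile*
$$p(Z)=\Big(\sum_{i\in I_t(Z)}\hat x_i\Big)_{0\le t<T}\in[-sR,sR]^{sT}.$$

**A popular sum of profiles.** Let $Z^1,Z^2,\dots$ be independent copies of $Z$. Put
$$Y_k=p(Z^1)+\dots+p(Z^k),\qquad M_k=\max_y\mathbb P(Y_k=y).$$
Then $M_0=1$ and $M_k\ge(2ksR+1)^{-sT}$.

Cramer's rule and Hadamard's inequality give $\gamma\le s(R\sqrt d)^d$, so $T=O(d\log(2dR))$. Hence there is a positive even integer $K=O(d^2\log^2(2dR))$ with
$$2^{K/2}>(2KsR+1)^{sT}.$$
Since $M_K>2^{-K/2}$, some even $k\in[2,K]$ satisfies $M_k\ge M_{k-2}/2$. Fix this $k$, and fix $y=(y_t)_{t<T}$ with $\mathbb P(Y_k=y)=M_k$.

Suppose an event $E$ depends on at most two of $Z^1,\dots,Z^k$. Conditioning on these two gives $\mathbb P(E,\,Y_k=y)\le\mathbb P(E)M_{k-2}$. Therefore
$$\mathbb P(E\mid Y_k=y)\le2\,\mathbb P(E).\tag{5}$$

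We show that $\ell\le5sK^2\gamma$, which proves the theorem. Suppose not. Then $5sk^2\varepsilon<1$.

**Claim.** *Let $t<T$, and let $F\subset[1,\ell]$ satisfy $|F|\le2^{t+1}ks$. Then there is a set $I\subset[1,\ell]\setminus F$ with $|I|\le ks$ and $\sum_{i\in I}\hat x_i=y_t$.*

Condition on $Y_k=y$. By (4) and (5), the probability that one of $I_t(Z^1),\dots,I_t(Z^k)$ meets $F$ is at most
$$2k|F|2^{-t}\varepsilon\le4sk^2\varepsilon.$$
The probability that two of them meet each other is at most $2\binom k2s\varepsilon\le sk^2\varepsilon$. These bounds add up to less than $1$. So in some outcome with $Y_k=y$, the $k$ sets are pairwise disjoint and avoid $F$. Their union proves the claim.

**A proper zero-sum subsequence.** For $t=0,1,\dots,T-1$ in this order, apply the claim $2^t$ times. Each time let $F$ be the set of positions already chosen. This is allowed, since at most $(2^{t+1}-1)ks$ positions are chosen up to the end of stage $t$. The union $I^*$ of the chosen disjoint sets satisfies
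$$\sum_{i\in I^*}\hat x_i=\sum_t2^ty_t=\sum_{j=1}^k\sum_{i=1}^\ell Z_i^j\hat x_i=\Big(0,\ \sum_{j=1}^k\|Z^j\|_1\Big),$$
where $Z^1,\dots,Z^k$ is any outcome with $Y_k=y$. Thus $I^*$ indexes a zero-sum subsequence, and $1\le|I^*|\le k\gamma<\ell$. This contradicts the minimality of the atom. ∎

## 4. A perturbed Paley matrix

A large determinant gives a long circuit only if the common divisor of the maximal minors is controlled. In [AV] and [KOW] this is done by modifying a Hadamard matrix, deterministically and randomly respectively. We also perturb: we remove one diagonal from Paley's quadratic residue circulant. The quadratic equation for the Gauss periods then controls the cokernel.

We write $\|\cdot\|$ for the Euclidean norm. For a lattice $\Lambda$ of rank two, $\det\Lambda$ is its covolume and $\lambda_2(\Lambda)$ is its second successive minimum.

**Proposition 4.1.** *For every sufficiently large prime $q$ there is a $(q-2)\times q$ matrix $M$ of rank $q-2$, with entries in $\{0,1\}$, such that $\Lambda=\ker M\cap\mathbb Z^q$ satisfies*
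$$\det\Lambda\ge h(q)/q^2,\qquad\lambda_2(\Lambda)\le q\sqrt{h(q)}.$$

*Proof.* Let $\chi$ be the Legendre symbol modulo $q$. Put $\zeta=e^{2\pi i/q}$, $q^*=\chi(-1)q$ and $\tau=\sum_j\chi(j)\zeta^j$, so that $\tau^2=q^*$. The periods
$$\eta_\pm=\sum_{\chi(j)=\pm1}\zeta^j=\frac{-1\pm\tau}2$$
are the roots of the irreducible polynomial $t^2+t+m$, where $m=(1-q^*)/4\in\mathbb Z$.

Identify $\mathbb R^q$ with $\mathbb R[x]/(x^q-1)$, and put
$$f=\sum_{\chi(j)=1}x^j-x .$$
Since $\chi(1)=1$, all coefficients of $f$ are $0$ or $1$. For $j\in[1,q-1]$ we have $f(\zeta^j)=\eta_{\chi(j)}-\zeta^j$. So for large $q$,
$$1\le|f(\zeta^j)|\le\sqrt q.\tag{6}$$

*The norm of $f(\zeta)$.* Let $\alpha=f(\zeta)$ and
$$\nu=|\mathbb Z[\zeta]/(\alpha)|=\prod_{j=1}^{q-1}|f(\zeta^j)|.$$
For each sign, expanding the logarithm gives
$$\sum_{\chi(j)=\pm1}\log|1-\zeta^j/\eta_\pm|=-1+O(q/|\eta_\pm|^2)=O(1).$$
Consequently
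$$\nu\asymp|m|^{(q-1)/2}\asymp(q/4)^{(q-1)/2}\asymp h(q)/\sqrt q.\tag{7}$$

*A plane lattice of index $\nu$.* Modulo $\alpha$ we have $\zeta\equiv\eta_+$, and hence $\zeta^2+\zeta+m\equiv0$. So the map
$$\mathbb Z^2\to\mathbb Z[\zeta]/(\alpha),\qquad (a,b)\mapsto a+b\zeta,$$
is onto. Its kernel $\Gamma$ has index $\nu$.

Multiplying by $\zeta$ shows that $\Gamma$ is stable under $(a,b)\mapsto(-mb,a-b)$. This linear map has norm at most $q$. It has no rational eigenvector, because its characteristic polynomial is $t^2+t+m$. By Minkowski's theorem, $\Gamma$ contains a nonzero vector of norm at most $2\sqrt\nu$. That vector and its image are independent, so $\lambda_2(\Gamma)\le2q\sqrt\nu$.

*The matrix.* Let $M$ express the following $q-2$ conditions on $w\in\mathbb R[x]/(x^q-1)$:

- $w(1)=0$;
- the coefficients of $x^3,\dots,x^{q-1}$ in $fw$ vanish.

Then $M$ is a $0/1$ matrix. On the hyperplane $w(1)=0$, multiplication by $f$ is a normal operator with eigenvalues $f(\zeta^j)$, $j\in[1,q-1]$. By (6), its singular values lie between $1$ and $\sqrt q$. Inverting it on this hyperplane gives an isomorphism
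$$\psi:\mathbb R^2\to\ker M,\qquad\psi(a,b)=f^{-1}\cdot(x-1)(a+bx).$$
In particular $M$ has rank $q-2$. The map $(a,b)\mapsto(x-1)(a+bx)$ has singular values $1$ and $\sqrt3$. So those of $\psi$ lie between $q^{-1/2}$ and $\sqrt3$.

Evaluation at $\zeta$ maps $\{w\in\mathbb Z^q:w(1)=0\}$ bijectively onto $(\zeta-1)\mathbb Z[\zeta]$. Hence $\psi(a,b)$ is integral if and only if $a,b\in\mathbb Z$ and $\alpha\mid a+b\zeta$. That is, $\Lambda=\psi(\Gamma)$. It follows that $\det\Lambda\ge\nu/q$ and $\lambda_2(\Lambda)\le4q\sqrt\nu$. Now use (7). ∎

### Proof of Corollary C

Hadamard's inequality gives
$$\gamma(Q_d(R))\le R^d(d+1)^{(d+1)/2},\qquad \gamma(S_d)\le2^{1-d}(d+1)^{(d+1)/2};$$
see [KOW, Section 3]. By Theorem B, both upper bounds in (3) can be replaced by $d^{O(1)}$. It remains to prove the lower bound for $\{-1,0,1\}^q$ when $q$ is a large prime.

In $\mathcal R=\mathbb Z[x]/(x^q-1)$ put $P=\sum\chi(j)x^j$, $J=\sum x^j$ and $\varphi=P-x$. The coefficients of $\varphi$ lie in $\{-1,0,1\}$, and $\varphi(1)=-1$. Expanding the logarithm as above gives
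$$|\mathcal R/(\varphi)|=\prod_{j=1}^{q-1}|\chi(j)\tau-\zeta^j|\asymp q^{(q-1)/2}.$$

We have $\varphi J=-J$ and $P^2=q^*-\chi(-1)J$. Modulo $\varphi$ this gives $x^2\equiv q^*$, and so $x=x^{q+1}\equiv(q^*)^{(q+1)/2}$. Thus $1$ generates $\mathcal R/(\varphi)$ additively.

The relations among the $q+1$ vectors $1,\varphi,x\varphi,\dots,x^{q-1}\varphi$ therefore form a lattice of rank one whose generator has first coordinate $\pm|\mathcal R/(\varphi)|$. Lemma 2.2 gives a circuit of at least that length. ∎

## 5. Circuits of every length

Start with the list of linear forms $w_1,\dots,w_n$ on $\mathbb R^n$. A *step* appends to the list the negative of the sum of some set of its entries, which may be empty. If the entries are regarded as variables, a step adds one variable and one homogeneous equation with $0/1$ coefficients that determines it.

The next lemma is the usual binary Horner scheme, padded so that the total size of the new entries is known exactly.

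**Lemma 5.1.** *Let $L\ge1$, and let $a\in\mathbb Z^n$ satisfy $0\le a_i<2^L$. In $5L$ steps one can append forms $\pm b_1\cdot w,\dots,\pm b_{5L}\cdot w$ with $b_j\in\mathbb N_0^n$ and $\sum_jb_j=4a$, one of which is $a\cdot w$.*

*Proof.* Write $a=\sum_{j=1}^L2^{L-j}s_j$ with $s_j\in\{0,1\}^n$. Put $z_0=0$ and $z_j=2z_{j-1}+s_j$, so that $z_L=a$. In round $j$ append
$$-z_{j-1}\cdot w,\quad-(z_{j-1}+s_j)\cdot w,\quad z_j\cdot w,\quad-s_j\cdot w,\quad-s_j\cdot w.$$
These are valid steps. Indeed, $z_{j-1}\cdot w$ is zero or was appended in the previous round, and the third form is minus the sum of the first two. The five nonnegative coefficient vectors add up to $4z_{j-1}+4s_j=4(z_j-z_{j-1})$. The sum over $j$ telescopes to $4a$. ∎

**Proposition 5.2.** *Let $n\ge6$, let $M$ be an $(n-2)\times n$ matrix of rank $n-2$ with entries in $\{0,1\}$, and let $\Lambda=\ker M\cap\mathbb Z^n$. If $r\ge n+40\log_2n+16$, then every integer $\ell$ with*
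$$n^3\lambda_2(\Lambda)\le\ell\le\tfrac12n^3\det\Lambda$$
*is the length of a circuit over $G_r$.*

*Proof.* **Choosing a vector of the right size.** Since $\Lambda$ has rank two, it has a basis $\beta_1,\beta_2$ with both norms at most $\lambda_2(\Lambda)\le\ell/n^3$. Let $u$ be the first of the vectors $\beta_2+t\beta_1$, $t=0,1,2,\dots$, with norm at least $\ell/n^3$. Then
$$\ell/n^3\le\|u\|\le2\ell/n^3\le\det\Lambda.\tag{8}$$
The vectors $u,\beta_1$ form a basis of $\Lambda$, which is a direct summand of $\mathbb Z^n$. So $u$ is primitive, and there is $v\in\mathbb Z^n$ with $v\cdot u=0$ and $v\cdot\beta_1=1$.

The orthogonal projection of $v$ to $\ker M$ has norm $\|u\|/\det\Lambda\le1$. The other component of $v$ is a real combination of the rows of $M$. After subtracting an integer combination of the rows, we may assume that its coefficients have absolute value at most $1/2$. Then
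$$\|v\|_\infty\le1+(n-2)/2<n.$$
The rows of $M$ together with $v$ span $u^\perp$.

**Cutting the kernel down to a line.** Write $v=v^+-v^-$ for the decomposition into positive and negative parts. Apply Lemma 5.1 to $v^+$ and to $v^-$, with $L_1=\lceil\log_2n\rceil$. Append $-v^-\cdot w$, and impose the $0/1$ equation
$$(v^+\cdot w)+(-v^-\cdot w)=0.$$
Together with $Mw=0$, this says exactly that $w\in\mathbb Ru$.

Let $E$ be the sum of the absolute values, at $w=u$, of all entries now in the list. Then
$$0\le E\le\|u\|_1+5\sum_i|v_i||u_i|\le6n\|u\|_1 .$$

**Adjusting the length.** Put $\theta=(\ell-E)/\|u\|_1$. By (8),
$$7n\le n^{5/2}/2\le\ell/\|u\|_1\le n^3,$$
so $n\le\theta\le n^3$. Choose $\sigma\in\{\pm1\}^n$ with $\sigma_iu_i=|u_i|$ for all $i$.

Since $u$ is primitive, there is $b\in\mathbb Z^n$ with $b\cdot u=\ell-E$. Then $b-\theta\sigma\in u^\perp$. Subtracting from $b$ an integer combination of $v$ and the rows of $M$, we may assume that $\|b-\theta\sigma\|_\infty<n$. The integers $a_i=\sigma_ib_i$ then satisfy
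$$0\le a_i<2n^3,\qquad\sum_ia_i|u_i|=\ell-E .$$

Split $a$ into its two parts supported on $\{\sigma_i=1\}$ and on $\{\sigma_i=-1\}$. Write each part as $4a'+s+s'+s''$ with $a'\in\mathbb N_0^n$ and $s,s',s''\in\{0,1\}^n$. For each part, apply Lemma 5.1 to $a'$ with $L_2=\lceil\log_2(n^3/2)\rceil\le3\log_2n$, and append $-s\cdot w$, $-s'\cdot w$ and $-s''\cdot w$.

Each of these new forms is $\pm c\cdot w$, where $c\ge0$ and $\sigma$ is constant on the support of $c$. Its absolute value at $u$ is therefore $\sum_i c_i|u_i|$. The vectors $c$ add up to $a$, so the new entries contribute exactly $\ell-E$.

**Conclusion.** We have built a homogeneous system with $0/1$ coefficients. The number of its equations is
$$(n-2)+(10L_1+2)+(10L_2+6)\le n+40\log_2n+16\le r.$$
Its solution space is the line spanned by the full list evaluated at $u$. This integer vector has $\ell_1$-norm $\ell$, and it is primitive because it contains the coordinates of $u$. Pad the matrix with zero rows and apply Lemma 2.2. ∎

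### Proof of Theorem A

Let $p$ be a large prime and $r\ge p+40\log_2p+16$. By Propositions 4.1 and 5.2, every integer in
$$J_p=\big[p^4\sqrt{h(p)},\,h(p)\big]$$
is the length of a circuit over $G_r$.

If $p'<p$ are consecutive large primes, then $p'\ge0.9p$ by the prime number theorem, and so $h(p')\ge p^4\sqrt{h(p)}$. Hence there is a fixed large prime $p_0$ such that, for every prime $q\ge p_0$, the intervals $J_p$ with $p_0\le p\le q$ cover $[h(p_0),h(q)]$.

Each length $\ell\in[3,h(p_0)]$ is realized by the circuit
$$e_1\cdots e_{\ell-1}\,(-e_1-\dots-e_{\ell-1})$$
as soon as $r\ge h(p_0)$.

So if $c_0$ is large enough and $r\ge q+c_0\log q$, every $\ell\in[3,h(q)]$ is the length of a circuit over $G_r$. Lemma 2.1 gives the first assertion.

Baker, Harman and Pintz [BHP] proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Taking $x=r-c_0\log r$, we can choose $q$ with $r-q=O(r^{0.525})$. Since
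$$\log h(r)-\log h(q)\le(r-q)\log r,$$
the lower bound for $\mathsf N(H_r)$ follows. For $r=\lceil q+c_0\log q\rceil$, the right-hand side is $O(\log^2r)$.

Theorem B and Lemma 2.3 give $\mathsf D(G_r)\le O(r^6\log^4r)\,h(r)$. By (1) and (2), all the listed invariants lie between $\mathsf N(H_r)$ and $\mathsf D(G_r)$. ∎

## 6. The conjecture: proof of Theorem D(1)

Suppose that $\mathcal L(X_r)=\mathcal L(C_n)$. Comparing $\rho_2$ and using (2) gives $n=\mathsf D(G_r)\ge5$. We use four known facts about $C_n$. Under our assumption they also hold for $X_r$.

**(C1)** *A set of lengths containing $2$ and $n$ equals $\{2,n\}$.* A product of two atoms over $C_n$ that has a factorization of length $n$ must be $g^n(-g)^n$ for a generator $g$.

**(C2)** *$\{2,n-1\}$ is a set of lengths.* It is the set of lengths of $g^{n-2}(2g)(-g)^n$.

**(C3)** *$\rho_3=n+1$.* See [BG, Theorem 6.8(2)].

**(C4)** *If $\delta\in\mathbb N$ and $\{2k+\delta j:j\in[0,k]\}$ is a set of lengths for every $k$, then $\delta=n-2$ or $\delta\le n/2-1$.* By [GH, Corollary 4.3.16], $\delta$ divides an element of $\Delta^*(C_n)$. By [GH, Theorem 6.8.12], the two largest elements of that set are $n-2$ and $\lfloor n/2\rfloor-1$. This argument appears in the proof of [BG, Proposition 6.14].

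By (C4) and Lemma 2.1,
$$\text{every circuit over }G_r\text{ has length }n\text{ or length at most }n/2+1.\tag{9}$$

### Step 1. If $V$ is an atom over $G_r$ with $|V|\ge n-1$ and $\mathsf L(V(-V))=\{2,|V|\}$, then $V$ is a circuit.

Write $V=g_1^{v_1}\cdots g_s^{v_s}$ with distinct $g_i$ and all $v_i\ge1$. No two of the $g_i$ are opposite. Let $\Lambda\subset\mathbb Z^s$ be their lattice of relations. For $z\in\Lambda$ put
$$S(z)=\prod_i(\operatorname{sgn}(z_i)g_i)^{|z_i|}.$$
Splittings of $S(z)$ into two zero-sum sequences correspond to *conformal* decompositions $z=z'+z''$ in $\Lambda$, meaning those with $z_i'z_i''\ge0$ for all $i$.

We first show that
$$z\in\Lambda,\quad|z_i|\le v_i\text{ for all }i\quad\Longrightarrow\quad z\in\{0,v,-v\}.\tag{10}$$
It suffices to treat the case where $S(z)$ is an atom. Then $\|z\|_1\ge3$. The sequence $V(-V)$ is the product of $S(z)$, $S(-z)$ and $|V|-\|z\|_1$ pairs. This factorization has length less than $|V|$, so it has length $2$. Thus $|z_i|=v_i$ for all $i$. Now $(v+z)/2\in\Lambda$ defines a zero-sum subsequence of $V$, which forces $z=\pm v$. This proves (10).

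Suppose $V$ is not a circuit. Then there are vectors $z\in\Lambda\setminus\mathbb Zv$ with $z\ge0$. Choose one that minimizes
$$e(z)=\sum_i\max(z_i-2v_i,0)$$
and, subject to that, minimizes $\|z\|_1$.

The sequence $S(z)$ is an atom, since in a proper splitting one part would be a better choice. As $z\ne v$, some $i$ satisfies $z_i<v_i$. Also $e(z)\ge1$, since otherwise (10) applies to $z-v$. Therefore $y=2v-z$ has coordinates of both signs, and its negative part has $\ell_1$-norm $e(z)$.

We claim that $S(y)$ is an atom. Suppose $y=y'+y''$ is conformal with both parts nonzero. Neither part lies in $\mathbb Zv$, because $y$ has coordinates of both signs. Both parts are at most $2v$ in every coordinate. So $2v-y'$ and $2v-y''$ were candidates in the choice of $z$, and
$$e(z)=e(2v-y')+e(2v-y'')\ge2e(z),$$
a contradiction.

Since $S(z)$ and $S(y)$ are atoms,
$$2n\ge\|z\|_1+\|y\|_1=2|V|+2e(z).$$
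It follows that $|V|=n-1$, $e(z)=1$ and $\|z\|_1=n$.

Put $w=z-v$. One index $j$ has $w_j=v_j+1\ge2$, all other indices satisfy $|w_i|\le v_i$, and some coordinate of $w$ is negative. In a conformal splitting of $w$ into nonzero parts, one part would satisfy the hypothesis of (10). It would then be $\pm v$, which is impossible because $w$ has coordinates of both signs. So $S(w)$ is an atom.

Because $z-v-w=0$, the product of three atoms $S(z)S(-v)S(-w)$ is also a product of $(2n-1+\|w\|_1)/2$ pairs. By (C3), $\|w\|_1\le3$. Hence $w=2e_j-e_i$ for some $i\neq j$, that is, $g_i=2g_j$. This is impossible in $G_r$, and Step 1 is proved.

Step 1 has two consequences:

- By (C1), every atom of length $n$ is a circuit.
- By (9), no atom $V$ of length $n-1$ satisfies $\mathsf L(V(-V))=\{2,n-1\}$.

### Step 2. Some circuit $U$ of length $n$ has two terms $g,g'$ with $g+g'\in G_r$.

By (C2) there are atoms $U,V$ over $X_r$ with $|U|\ge|V|$ and $\mathsf L(UV)=\{2,n-1\}$. Neither is the prime element $0$. Write $UV=W_1\cdots W_{n-1}$ with atoms $W_i$, and distribute the terms of $U$ and of $V$ among the $W_i$.

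Every $W_i$ receives terms from both $U$ and $V$. Otherwise it would be all of $U$ or all of $V$, and the factorization would have length $2$. So $n-1\le|V|\le|U|\le n$.

If $|U|=n-1$, then all $W_i$ are pairs and $V=-U$, which we have excluded. So $|U|=n$, and $U$ is a circuit. Exactly one $W_i$, say $W_1$, receives two terms $g,g'$ of $U$. It receives one or two terms of $V$.

If it receives two, then all other $W_i$ are pairs. In that case $UV(-W_1)$ is a product of $(n-2)+4$ pairs, contrary to (C3). So $|W_1|=3$, and $x=g+g'\in G_r$.

### Step 3. Merging $g$ and $g'$ gives a contradiction.

We have $g\ne g'$, since $2g\notin G_r$. Write $U=g^a(g')^bT$, where $T$ contains neither $g$ nor $g'$. We may assume $1\le a\le b$.

The sequence $U'=x^a(g')^{b-a}T$ arises from $U$ by merging terms, so it is an atom. Its support lies in the union of $\{x\}$ and the linearly independent set $\operatorname{supp}U\setminus\{g\}$. Hence $U'$ is a circuit of length $n-a$, and (9) gives $n\le2a+2$.

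In a coordinate where $x$ is nonzero, exactly one of $g,g'$ is nonzero. Since $U$ has sum zero, $|T|\ge a$. Thus
$$\max(5,3a)\le n=a+b+|T|\le2a+2,$$
which forces $a=b=|T|=2$.

The two terms of $T$ therefore add up to $-2x$, so both agree with $-x$ on the support of $x$. As they lie in $G_r$, they are both nonnegative or both nonpositive. Hence both vanish off the support of $x$, and $T=(-x)^2$. Then $g\,g'(-x)$ is a proper zero-sum subsequence of $U$. This contradiction proves Theorem D(1). ∎

## 7. Arbitrary groups: proof of Theorem D(2)

Let $\mathcal L(G)\subset\mathcal L(X_r)$, and put $D=\mathsf D(G_r)$. If $G$ were infinite, then $\mathcal L(G)$ would contain every finite nonempty subset of $\mathbb N_{\ge2}$, by Kainrath's theorem [GH, Theorem 7.4.1]. This contradicts $\rho_2(X_r)=D<\infty$. So $G$ is finite, and we may assume it is nontrivial.

Let $\mu$ be the maximum of $\exp(G)$ and the $p$-ranks of $G$. Then
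$$\mu\le\mathsf D(G)=\rho_2(G)\le D.$$
The bound of van Emde Boas and Kruyswijk [GH, Theorem 5.5.5] states that
$$\mathsf D(G)\le\exp(G)\Big(1+\log\frac{|G|}{\exp(G)}\Big).$$
Since $|G|\le\mu^\mu$, it gives $\mathsf D(G)\le\mu^3$. We bound $\mu$ by counting sets of lengths.

Put $t=\lfloor\sqrt{\mu/7}\rfloor$. We may assume $t\ge1$. For a nonempty set $A\subset[t+1,2t]$, let $\Sigma(A)$ be its set of subset sums, including $0$, and put
$$b=\sum_{a\in A}(a+1)\le3t^2.$$
We show that $\mathcal L(G)$ contains a translate of $\Sigma(A)$ with maximum at most $\mu$.

*Case 1: $G$ has an element $g$ of order $\mu$.* Take
$$B=(-bg)\,g^b(-g)^b\prod_{a\in A}\big((a+1)g\big).$$
Since $2b<\mu$, a subsequence has sum zero in $G$ exactly when the corresponding integers have sum zero. The atom containing $-bg$ must therefore consist of $-bg$, the terms $(a+1)g$ for $a$ in some subset $I\subset A$, and $b-\sum_{a\in I}(a+1)$ copies of $g$. Every subset $I$ can occur.

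The rest of $B$ factors uniquely, into the atoms $((a+1)g)(-g)^{a+1}$ for $a\notin I$ and $\sum_{a\in I}(a+1)$ pairs. Hence $\mathsf L(B)=1+|A|+\Sigma(A)$, with maximum $b+1\le\mu$.

*Case 2: $G$ contains $C_p^\mu$ for a prime $p$.* Give each $a\in A$ its own block $e_1,\dots,e_{a+1}$ of basis vectors, and put
$$U_a=e_1\cdots e_{a+1}\,(-e_1-\dots-e_{a+1}).$$
The only atoms dividing $U_a(-U_a)$ are $\pm U_a$ and pairs, so $\mathsf L(U_a(-U_a))=\{2,a+2\}$. The blocks are independent. Therefore $\prod_aU_a(-U_a)$ has set of lengths $2|A|+\Sigma(A)$, with maximum $b+|A|\le\mu$.

Since $A=\Sigma(A)\cap[t+1,2t]$, a translate of $\Sigma(A)$ determines $A$. We have thus found $2^t-1$ different sets of lengths with maximum at most $\mu$.

Each of them is the set of lengths of a sequence over $X_r$ with at most $\mu D\le D^2$ terms. There are at most $(D^2+1)^{|X_r|}$ such sequences, and $|X_r|<2^{r+1}$. Therefore
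$$t\le2^{r+1}\log_2(D^2+1)=O(2^rr\log r).$$
It follows that $\mathsf D(G)\le\mu^3\le\big(7(t+1)^2\big)^3\le e^{O(r)}$.

Finally, $\mathcal L(G)=\mathcal L(H_r)$ would imply $\mathsf D(G)=\rho_2(G)=D$. This is impossible for large $r$, because $D$ grows superexponentially by Theorem A. ∎
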